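\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\Dlp}{\Delta_+}
\newcommand{\Dlm}{\Delta_-}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Non-local Follow-the-Leader with vacuum]{Non-local Follow-the-Leader models with vacuum: the continuum limit for all data}
\author{Claude}
\date{Autonomous unpublished manuscript}

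\begin{abstract}
We determine the continuum limit of the non-local Follow-the-Leader model of Holden and Risebro for every periodic initial density with values in $[0,1]$. The densities converge strongly to a weak solution of the Lighthill--Whitham--Richards equation, which we characterize uniquely. In general it is not the entropy solution: the front of a platoon is slowed down, by an explicit amount, by the traffic beyond the empty stretch of road ahead of it. When the coefficients vary with the number of vehicles, we give necessary and sufficient conditions for convergence to the entropy solution, both with and without vacuum.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ vehicles of length $\ell$ move on a ring road according to the non-local Follow-the-Leader (FtL) model
\begin{equation}\label{eq:main}
\dot x_i=\sum_{j=0}^N c_jv(\rho_{i+j})+\kappa\big(v(\rho_i)-v(\rho_{i-1})\big),\qquad \rho_i=\frac{\ell}{x_{i+1}-x_i}.
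\end{equation}
The velocity $v$ is non-increasing, with $v(0)=1$ and $v(1)=0$. The weights $c_0\ge c_1\ge\dots\ge c_N=0$ add up to one, and $\kappa$ measures the reaction to the vehicle behind. Holden and Risebro \cite{HR} introduced this model, with $\kappa>0$. They proved that the density $\rho_\ell$, equal to $\rho_i$ on $[x_i,x_{i+1})$, converges as $\ell\to0$ to the entropy solution of the Lighthill--Whitham--Richards (LWR) equation \cite{LW,Ri}
\begin{equation}\label{eq:LWR}
\rho_t+f(\rho)_x=0,\qquad f(\rho)=\rho v(\rho),\qquad \rho|_{t=0}=\rho_0 .
\end{equation}
Their theorem requires that $\rho_0$ has bounded variation, that $\inf\rho_0>0$, and that $N$, $c_j$ and $\kappa$ are fixed. We remove these three restrictions.

For fixed coefficients, $\rho_\ell$ converges in $C([0,T];L^1)$ for every periodic $\rho_0$ with $0\le\rho_0\le1$, see Theorem~\ref{thm:fixed}. The limit, however, remembers the microscopic model through the number
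\begin{equation}\label{eq:theta}
\theta=\sum_{j}c_jr^j\big(1+j(1-r)\big),\quad\text{where $r\in[0,1)$ solves}\quad \sum_jc_jr^{j+1}=\kappa(1-r).
\end{equation}
We have $0<\theta\le1$, and $\theta=1$ only if $c_0=1$. If $(\alpha(t),\beta(t))$ is a maximal empty stretch of road, then until it closes
\begin{equation}\label{eq:law}
\dot\alpha=\theta+(1-\theta)\dot\beta ,
\end{equation}
whereas the entropy solution has $\dot\alpha=1$. The reason is that the drivers in \eqref{eq:main} look a given number of vehicles ahead, however far away these are. Suppose that $v(\rho)<1$ for $\rho>0$. Then the limit is the entropy solution for all times if and only if $c_0=1$ or $\rho_0$ vanishes on no interval, see Corollary~\ref{cor:iff}.

When the coefficients depend on $M$, Theorem~\ref{thm:var} shows that $\rho_\ell$ converges to the entropy solution for all almost everywhere positive data if and only if
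\begin{equation}\label{eq:C1}
\frac\kappa M+\sum_jc_j\min\Big\{1,\frac jM\Big\}\to0,
\end{equation}
and for all data if and only if
\begin{equation}\label{eq:C2}
\frac\kappa M+\sum_jc_j\min\Big\{1,\frac j{1+\kappa}\Big\}\to0.
\end{equation}
For $N\ge2$ equal weights these conditions read $N+\kappa\ll M$ and $N\ll\kappa\ll M$.

For the classical FtL model, $c_0=1$ and $\kappa=0$, vacuum does not affect the limit. This was shown by Di Francesco and Rosini \cite{DR}; see also \cite{HR18,ABR}, the error estimate in \cite{Or}, and the recent results for Lipschitz velocities in \cite{CGM,DF}. Apart from \cite{HR}, the closest non-local result we know is that of Coclite, Karlsen and Risebro \cite{CKR}. They average the spacings rather than the velocities. Their averaged spacing solves the same kind of equation as the spacing in \eqref{eq:main}, and they prove its convergence, with a rate, as the filter shrinks, for data of bounded variation away from vacuum. In Lagrangian coordinates an empty stretch of road is a Dirac mass. For conservation laws with bounded flux and such data, the entropy inequalities do not determine the solution, and Bertsch, Smarrazzo, Terracina and Tesei \cite{BSTT} obtained uniqueness by adding a compatibility condition at the Dirac masses. The law \eqref{eq:law} plays a similar role here.

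\medskip
The proofs are organized as follows. In Section~\ref{sec:model} we factorize the operator in \eqref{eq:main}, which produces $\theta$. Section~\ref{sec:cont} starts from the Lagrangian contraction and entropy estimates of \cite{HR}. We derive an Eulerian entropy inequality that needs no lower bound on the density, and we prove strong compactness. In Section~\ref{sec:limit} we identify the limit. The empty stretches may be dense in the road, and we therefore describe it through the Hamilton--Jacobi equation for the primitive of $\rho$. Primitives are also used for a non-local to local limit in \cite{KP}.

\section{The model}\label{sec:model}

Throughout, $v\colon[0,1]\to[0,1]$ is non-increasing with Lipschitz constant $\lambda$, and $v(0)=1$, $v(1)=0$. We extend $f$ by zero outside $[0,1]$; its Lipschitz constant is at most $\Lambda=1+\lambda$. Put $V(y)=v(1/y)$ for $y\ge1$ and $V(y)=0$ for $y<1$. Then $V$ is non-decreasing and $\lambda$-Lipschitz, and $1-V(y)\le\lambda/y$ for $y\ge1$. We allow any $\kappa\ge0$, and set $c_j=0$ for $j\ge N$.

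The positions satisfy $x_{i+M}=x_i+P$. Unless a range is given, sums over $i$ are taken over one period. We write $\Delta_\pm u_i=\pm(u_{i\pm1}-u_i)$, $\abs{u}_{BV}=\sum_i\abs{\Dlp u_i}$, and
\[
d_i=\Dlp x_i,\quad y_i=d_i/\ell,\quad V_i=V(y_i),\quad (Au)_i=\sum_jc_ju_{i+j}+\kappa\Dlm u_i .
\]
Thus $\dot x=AV$, and with $L=\Dlp A$ the spacings solve
\begin{equation}\label{eq:d}
\dot d_i=(LV)_i=\sum_{j\ne0}w_j(V_{i+j}-V_i).
\end{equation}
Here $w_{-1}=\kappa$, $w_1=c_0-c_1+\kappa$, $w_j=c_{j-1}-c_j$ for $j\ge2$, and $w_j=0$ for $j\le-2$. All $w_j$ are non-negative. For fixed coefficients we will assume that
\begin{equation}\label{eq:gcd}
\gcd\{j\ge1: w_j>0\}=1 .
\end{equation}
This is automatic if $\kappa>0$. For $\kappa=0$ it cannot be omitted, see Remark~\ref{rem:gcd}.

Let $c(\zeta)=\sum_jc_j\zeta^j$. By monotonicity, $rc(r)=\kappa(1-r)$ has exactly one root $r\in[0,1)$. With the convention $0^0=1$, define $\theta$ by \eqref{eq:theta}, and let
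\[
R=\frac1{1-r},\qquad (Eu)_i=(1-r)\sum_{j\ge0}r^ju_{i-j}.
\]

\begin{lemma}\label{lem:fact}
\textup{(a)} The operator $B=EA$ is given by $(Bu)_i=\sum_{j\ge0}b_ju_{i+j}$, where
\[
b_0=c(r),\qquad b_j=(1-r)\sum_{k\ge0}c_{j+k}r^k\le c_j\quad(j\ge1).
\]
Moreover, $\sum_jb_j=1$, $\sum_jb_jr^j=\theta$ and $\kappa=(R-1)b_0$.

\textup{(b)} We have
\[
b_0\le\theta\le b_0(1-\log b_0),\qquad 1-b_0\le\sum_jc_j\min\{1,j/R\}\le2(1-b_0).
\]
In particular, $0<\theta\le1$, and $\theta=1$ if and only if $c_0=1$.

\textup{(c)} If \eqref{eq:gcd} holds, then $A$ is invertible on bounded sequences, and $(A^{-1}u)_i=\sum_{j\in\Z}\gamma_ju_{i+j}$ with
\[
\sum_j\abs{\gamma_j}<\infty,\qquad\sum_j\gamma_j=1,\qquad\sum_{j\le0}\gamma_j=\frac1\theta .
\]
\end{lemma}

\begin{proof}
(a) For $j<0$ the coefficient of $u_{i+j}$ in $(EAu)_i$ is
\[
(1-r)r^{-1-j}\big(rc(r)-\kappa(1-r)\big)=0,
\]
and for $j=0$ it is $(1-r)(c(r)+\kappa)=c(r)$. The other formulas follow by direct computation.

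(b) The function $G(s)=s(1-\log s)$ is concave, and $r^j\le r^j(1+j(1-r))\le G(r^j)$. Jensen's inequality gives the first claim. The second follows from $\frac12\min\{1,j/R\}\le1-r^j\le\min\{1,j/R\}$.

(c) The $b_j$ are non-increasing. The integers $j\ge1$ with $b_{j-1}>b_j$ have greatest common divisor one, since $b_0>b_1$ if $\kappa>0$, and $b_j=c_j$ if $\kappa=0$. As in the Enestr\"om--Kakeya theorem, the polynomial $b(\zeta)=\sum_jb_j\zeta^j$ satisfies
\[
(1-\zeta)b(\zeta)=\sum_{j\ge1}(b_{j-1}-b_j)(1-\zeta^j),
\]
and the right-hand side has positive real part for $\abs\zeta\le1$, $\zeta\ne1$. Since also $b(1)=1$, we can write $1/b(\zeta)=\sum_{j\ge0}p_j\zeta^j$ with exponentially decaying $p_j$. Hence $A^{-1}=B^{-1}E$ has summable coefficients, and $\sum_{j\le0}\gamma_j=\sum_jp_jr^j=1/b(r)=1/\theta$.
\end{proof}

An \emph{initial datum} is a $P$-periodic measurable function $\rho_0$, for some $P>0$, with $0\le\rho_0\le1$ and $m=\int_0^P\rho_0\,dx>0$. Let $n_0(x)=\int_0^x\rho_0$. For a label $z\in\R$ write
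\[
\{x:n_0(x)=z\}=[\alpha_0(z),\beta_0(z)],\qquad g(z)=\beta_0(z)-\alpha_0(z).
\]
The vehicles are placed as in \cite{HR}, with mass $\ell$ between neighbours:
\begin{equation}\label{eq:init}
\ell=m/M,\qquad x_i(0)=\alpha_0(i\ell).
\end{equation}
The image $\mu$ of Lebesgue measure under $n_0$ is $m$-periodic, and
\[
\mu\ge dz,\qquad \mu(\{z\})=g(z),\qquad d_i(0)=\mu\big([i\ell,(i+1)\ell)\big)\ge\ell .
\]
Conversely, every $m$-periodic Radon measure $\mu\ge dz$ comes from an initial datum.

Let $n_\ell(t,\cdot)$ be the piecewise linear function with $n_\ell(t,x_i(t))=i\ell$, so that $\rho_\ell=\partial_xn_\ell$. The function $\rho_\ell(0)$ is obtained by averaging $\rho_0$ over the cells $[x_i(0),x_{i+1}(0))$, and
\begin{equation}\label{eq:initconv}
\norm{\rho_\ell(0)-\rho_0}_1\to0,
\end{equation}
where $\norm{\cdot}_1$ is the $L^1$ norm over a period. Indeed, the cells longer than $\sqrt\ell$ contribute at most $2P\sqrt\ell$, and on the others we approximate $\rho_0$ in $L^1$ by continuous functions. Finally, we write $\omega(u,\eps)=\sup_{\abs s\le\eps}\norm{u(\cdot+s)-u}_1$.

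\section{The continuum limit}\label{sec:cont}

We fix $T>0$ and $m=M\ell$, and consider $M$-periodic solutions of \eqref{eq:d} with $d_i(0)\ge\ell$. The length $P=\sum_id_i$ is conserved, but it may differ from one solution to another.

\subsection{Entropy estimates}
In this subsection the coefficients are arbitrary, and $C$ depends only on $T$, $\lambda$, $m$ and an upper bound for $P$.

The first two estimates are essentially those of \cite{HR}. Any two solutions satisfy, for almost every $t$,
\begin{equation}\label{eq:kato}
\frac d{dt}(d_i-\tilde d_i)^+\le\big(L(V-\tilde V)^+\big)_i .
\end{equation}
If $d_i>\tilde d_i$, this follows from $V_i\ge\tilde V_i$ and $w_j\ge0$. Otherwise $(V_i-\tilde V_i)^+=0$, and the right-hand side is non-negative. Hence $\sum_i(d_i-\tilde d_i)^+$ and $\sum_i|d_i-\tilde d_i|$ are non-increasing; we call this the \emph{contraction}. Constants are solutions, so $\ell\le d_i(t)\le\max_jd_j(0)$.

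Next, the quantity $\ell\sum_i\int_1^{y_i}V$ lies in $[0,P]$ and has derivative $\sum_iV_i(LV)_i$. Therefore
\begin{equation}\label{eq:diss}
\int_0^\infty\sum_{i}\sum_jw_j(V_{i+j}-V_i)^2\,dt\le2P .
\end{equation}
Put $\Omega_j=\int_0^T\ell\sum_i\abs{V_{i+j}-V_i}dt$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Omega}
\Omega_j\le\min\{Tm,j\Omega_1\},\qquad \sqrt{w_1}\,\Omega_1\le C\sqrt\ell .
\end{equation}

We measure the error in the Eulerian entropy inequality by
\begin{align*}
e_\ell(t,x)&=\sum_jb_j\abs{V_{i+j}-V_i}\quad\text{for }x\in[x_i,x_{i+1}),\\
\sigma_\ell&=\ell R+\sqrt{\ell\kappa}+\Omega_1+\sum_{j\ge1}\big(c_j+(1-r)r^j\big)\Omega_j .
\end{align*}
Let $q(\rho,k)=\sgn(\rho-k)(f(\rho)-f(k))$.

\begin{lemma}\label{lem:entropy}
For $k\in[0,1]$, $\tau\le T$ and smooth $P$-periodic $\test\ge0$,
\begin{multline*}
\int_0^P\abs{\rho_\ell-k}\test\,dx\Big|_{t=0}^{t=\tau}-\int_0^\tau\!\!\int_0^P\big(\abs{\rho_\ell-k}\test_t+q(\rho_\ell,k)\test_x\big)\,dxdt\\
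\le2\int_0^T\!\!\int_0^Pe_\ell\abs{\test_x}\,dxdt+C\sigma_\ell\norm\test_{C^2}.
\end{multline*}
\end{lemma}

\begin{proof}
The entropy $(\rho-k)^+$ has the flux $(\rho-k)^+v(\rho)-k(v(k)-v(\rho))^+$. Let
\[
\eta_i=d_i(\rho_i-k)^+=(\ell-kd_i)^+\in[0,\ell],\qquad Q_i=(v(k)-V_i)^+.
\]
Comparison with the constant solution $\ell/k$ in \eqref{eq:kato} gives $\dot\eta\le kLQ$. For $k=0$ this holds with equality. Applying $E$ we get $\frac d{dt}E\eta\le k\Dlp BQ$. We multiply by $\test(t,x_{i+1})$ and sum by parts:
\begin{multline*}
\frac d{dt}\sum_i(E\eta)_i\test(t,x_{i+1})\\
\le\sum_i(E\eta)_i\,(\test_t+\dot x_{i+1}\test_x)(t,x_{i+1})-k\sum_i(BQ)_i\int_{x_i}^{x_{i+1}}\test_x\,dx .
\end{multline*}
Now integrate in time. Replacing $BQ$ by $Q$ costs at most $\iint e_\ell\abs{\test_x}$. Replacing $\dot x_{i+1}$ by $V_i$ costs at most
\[
\norm{\test_x}_\infty\Big((1+\kappa)\Omega_1+\sum_jc_j\Omega_j\Big),
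\]
and $\kappa\Omega_1\le C\sqrt{\ell\kappa}$ by \eqref{eq:Omega}, since $w_1\ge\kappa$. To remove $E$, let $u_i\in[0,1]$ and $\phi(x)$ be periodic. Shifting the summation index gives
\begin{multline*}
\Big|\sum_i(E\eta)_iu_i\phi(x_{i+1})-\sum_iu_i\int_{x_i}^{x_{i+1}}(\rho_i-k)^+\phi\,dx\Big|\\
\le(1-r)\sum_{j\ge0}r^j\,\ell\sum_i\Big(\norm\phi_\infty\abs{u_{i+j}-u_i}+\norm{\phi_x}_\infty(x_{i+j+1}-x_i)\Big).
\end{multline*}
The terms with $\phi_x$ add up to $\ell RP\norm{\phi_x}_\infty$. We use this with $(u,\phi)=(1,\test)$, $(1,\test_t)$ and $(V,\test_x)$. The result is the entropy inequality for $(\rho-k)^+$ with error $\iint e_\ell\abs{\test_x}+C\sigma_\ell\norm\test_{C^2}$. For $k=0$ it holds with both signs and without $e_\ell$. Since $\abs{\rho-k}=2(\rho-k)^+-\rho+k$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:kuz}
Let $u$ be a $P$-periodic entropy solution of $u_t+f(u)_x=0$ with values in $[0,1]$. For $t\le T$ and $0<\eps<m/2$,
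\[
\norm{\rho_\ell(t)-u(t)}_1\le\norm{\rho_\ell(0)-u(0)}_1+C\omega(u(0),\eps)+C_\eps\Big(\sigma_\ell+\int_0^T\norm{e_\ell}_1dt\Big).
\]
\end{corollary}

\begin{proof}
This is Kuznetsov's argument \cite{Ku}. Let $\vartheta$ be a smooth probability density supported in $(0,\eps)$, and let $\test=\vartheta(s-t)\vartheta(x'-x)$, periodized in space. Use Lemma~\ref{lem:entropy} with $k=u(s,x')$ and integrate over $s>0$, $x'\in[0,P]$. Combine this with the entropy inequality for $u$ with $k=\rho_\ell(t,x)$, which has no boundary terms. We find that
\[
\iiint\abs{\rho_\ell(t,x)-u(s,x')}\test\,dx\,dx'ds
\]
exceeds its value at $t=0$ by at most the last term in the claim. This integral differs from $\norm{\rho_\ell(t)-u(t)}_1$ by at most $C\omega(u(0),\eps)$. Indeed, the moving average of $u(0)$ over length $\eps$ is within $\omega(u(0),\eps)$ of $u(0)$ and has variation at most $\omega(u(0),\eps)/\eps$, so the bound follows from $L^1$ stability and the standard estimates for $BV$ solutions \cite{HRbook}.
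\end{proof}

\subsection{Compactness}
In this subsection the coefficients are fixed and satisfy \eqref{eq:gcd}, and $C$ may depend on them. By a \emph{family} we mean one solution for each $M$, with $P$ bounded.

By \eqref{eq:gcd}, $\Dlp V_i$ is a sum of a fixed number of differences of the kind appearing in \eqref{eq:diss}. Thus $\int_0^\infty\sum_i(\Dlp V_i)^2dt\le C$, and the Cauchy--Schwarz inequality gives, for every $h>0$,
\begin{equation}\label{eq:small}
\Omega_1+\sigma_\ell\le C\sqrt\ell,\qquad\int_0^T\sum_{i:\,d_i\le h}\int_{x_i}^{x_{i+1}}e_\ell\,dxdt\le C\sqrt h .
\end{equation}
So the entropy inequality can fail only at cells of macroscopic length.

\begin{lemma}\label{lem:est}
Let $0\le t_0\le t\le T$ and $K\ge1$, and let $J$ be a set of consecutive indices. Then
\begin{align}
d_i(t)^2&\le d_i(t_0)^2+C\ell,\label{eq:one}\\
\sum_{i\in J}(d_i(t)-K\ell)^+&\le\sum_{i\in J}(d_i(t_0)-K\ell)^++C/K,\label{eq:many}\\
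\abs{V(t)}_{BV}&\le C\abs{V(t_0)}_{BV}.\label{eq:BV}
\end{align}
Furthermore, there is a constant $C_0$, depending only on $\lambda$ and the coefficients, with the following property. If $s>0$ and two families agree at time $t_0$ for $\abs{i\ell-z}\le2s$, then
\begin{equation}\label{eq:speed}
\sup_{t_0\le t\le t_0+s/C_0}\ \sum_{\abs{i\ell-z}\le s}|d_i(t)-\tilde d_i(t)|\to0\quad\text{as }\ell\to0.
\end{equation}
\end{lemma}

\begin{proof}
We have $d_i\dot d_i\le Cd_i(1-V_i)\le C\ell$, which is \eqref{eq:one}. For \eqref{eq:many}, sum \eqref{eq:kato} over $J$ with $\tilde d=K\ell$. The right-hand side telescopes, and $0\le(V_i-V(K))^+\le\lambda/K$. The contraction, applied to time translates, shows that $\sum_i|\dot d_i|=\abs{AV}_{BV}$ is non-increasing. Together with Lemma~\ref{lem:fact}(c) this gives \eqref{eq:BV}.

For periodic $\psi_i\ge0$, \eqref{eq:kato} implies
\begin{equation}\label{eq:weight}
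\frac d{dt}\sum_i\psi_i|d_i-\tilde d_i|\le\sum_i|V_i-\tilde V_i|\sum_jw_j(\psi_{i-j}-\psi_i).
\end{equation}
With $\psi_i=\exp(-\dist(i\ell,z+m\Z)/\ell)$, the right-hand side is bounded by $C_1\ell^{-1}\sum_i\psi_i|d_i-\tilde d_i|$. By Gronwall's inequality the sum in \eqref{eq:speed} is at most $C\exp((C_1(t-t_0)-s)/\ell)$. Take $C_0=2C_1$.
\end{proof}

\begin{remark}
If $v'$ is bounded away from zero, \eqref{eq:BV} yields $\abs{\rho_\ell(t)}_{BV}\le C\abs{\rho_0}_{BV}$ with $C$ depending only on $v$ and the coefficients. The corresponding constant in \cite{HR} is $(\inf\rho_0)^{-2}$.
\end{remark}

To use the contraction, we express Eulerian compactness in terms of the spacings. Let
\[
\cE_H(d)=\inf\Big\{\sum_i\abs{\ell-\phi_id_i}:\ \phi\text{ is $M$-periodic},\ 0\le\phi_i\le1,\ \abs\phi_{BV}\le H\Big\}.
\]
Note that $\abs{\ell-\phi_id_i}=d_i\abs{\rho_i-\phi_i}$. We have
\begin{equation}\label{eq:Eomega}
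\omega(\rho_\ell,\eps)\le2\cE_H(d)+H\eps,\qquad\cE_{P/\eps}(d)\le\omega(\rho_\ell,\eps).
\end{equation}
For the second inequality, let $\phi_i$ be the cell averages of the moving average of $\rho_\ell$ over length $\eps$. Call a family \emph{tame} on a set $I$ of times if
\[
\lim_{H\to\infty}\limsup_{\ell\to0}\sup_{t\in I}\cE_H(d(t))=0 .
\]
Since $|\cE_H(d)-\cE_H(\tilde d)|\le\sum_i|d_i-\tilde d_i|$, a family is tame if it can be approximated arbitrarily well in this norm by tame families. Tameness is also preserved when we patch finitely many tame families together along a bounded number of index intervals.

\begin{lemma}\label{lem:two}
A family that is tame at time $t_0$ is tame on $[t_0,T]$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\max_id_i(t_0)\to0$;
\item[(ii)] there are indices $p=p(M)$ such that
\[
\lim_{K\to\infty}\limsup_{\ell\to0}\sum_{i\ne p}(d_i(t_0)-K\ell)^+=0.
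\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u$ be the entropy solution with $u(t_0)=\rho_\ell(t_0)$. Corollary~\ref{cor:kuz}, \eqref{eq:small} and the maximum principle give $\omega(\rho_\ell(t),\eps)\le C\omega(\rho_\ell(t_0),\eps)+o(1)$ as $\ell\to0$, uniformly in $t$. Now use \eqref{eq:Eomega}.

(ii) For $\phi_i\in[0,1]$,
\[
\abs{d_i-\ell\min\{K,1/\phi_i\}}\le(d_i-K\ell)^++K^2\abs{\ell-\phi_id_i}.
\]
Choose first $K$ and then $H$ large, and use the contraction. We may thus assume that $y_i(t_0)$ agrees, for $i\ne p$, with a sequence of uniformly bounded variation. Then $\abs{V(t)}_{BV}$ is bounded by \eqref{eq:BV}. Apply \eqref{eq:weight} with $\tilde d_i=d_{i+1}$ and $\psi_i=\ell\dist(i,\{p-1,p\}+M\Z)$. The right-hand side is $O(\ell)$, so $\sum_i\psi_i\abs{\Dlp y_i}$ is bounded on $[t_0,T]$, uniformly in $\ell$. Let $\phi_i=\rho_i$ where $\psi_i\ge\eps$, and $\phi_i=0$ elsewhere. Since $\abs{\Dlp\rho_i}\le\abs{\Dlp y_i}$, we get $\abs\phi_{BV}=O(1/\eps)$, while $\sum_i\abs{\ell-\phi_id_i}\le2\eps+2\ell$.
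\end{proof}

Call $\mu$ \emph{simple} if its set $F$ of atoms is finite modulo $m$, and there is an $s>0$ such that the intervals $[z-3s,z+3s]$, $z\in F$, are disjoint and $\mu$ equals Lebesgue measure on each of them apart from the atom at $z$. Every $\mu$ can be approximated by simple measures in total variation over a period. To see this, discard all but finitely many atoms per period, and replace $\mu$ by Lebesgue measure in small punctured neighbourhoods of the remaining ones.

\begin{lemma}\label{lem:tame}
For every initial datum, the family defined by \eqref{eq:init} is tame on $[0,T]$.
\end{lemma}

\begin{proof}
By the contraction we may assume that $\mu$ is simple. The family is tame at $t=0$ by \eqref{eq:initconv}. Suppose that it is tame on $[0,t_0]$. Cover one period of labels by finitely many intervals of radius $s/4$, and let $z'$ be one of the centres. Put $p_z=\lfloor z/\ell\rfloor$ for $z\in F$. We define a second family $\tilde d$, starting at time $t_0$.

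If $\dist(z',F)\ge s$, we obtain $\tilde d(t_0)$ from $d(t_0)$ by replacing every $d_{p_z}(t_0)$, $z\in F$, by $\ell$. As $\mu$ has no other atoms, \eqref{eq:one} shows that $\tilde d$ is in case (i) of Lemma~\ref{lem:two}.

If $\abs{z'-z}<s$ for some $z\in F$, let $\tilde d_i(t_0)=d_i(t_0)$ for $\abs{i\ell-z}\le2s$, and $\tilde d_i(t_0)=\ell$ in the rest of the period. In the former range $d_i(0)=\ell$ for $i\ne p_z$. So \eqref{eq:many}, used on both sides of $p_z$, shows that $\tilde d$ is in case (ii).

In both cases $\tilde d$ is tame at $t_0$, hence on $[t_0,T]$, and it agrees with $d$ at time $t_0$ for $\abs{i\ell-z'}\le s/2$. By \eqref{eq:speed} and patching, $d$ is tame up to time $\min\{T,t_0+s/(4C_0)\}$. We reach $T$ in finitely many steps.
\end{proof}

\begin{corollary}\label{cor:compact}
Every sequence $\ell\to0$ has a subsequence along which $n_\ell\to n$ locally uniformly, and $\rho_\ell\to n_x$ in $C([0,T];L^1([0,P]))$ for all $T$. The function $n$ is Lipschitz on $[0,\infty)\times\R$, and
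\begin{equation}\label{eq:class}
\begin{gathered}
n(0,\cdot)=n_0,\qquad n(t,x+P)=n(t,x)+m,\\ 0\le n_x\le1\quad\text{and}\quad n_t+f(n_x)=0\quad\text{a.e.}
\end{gathered}
\end{equation}
\end{corollary}

\begin{proof}
On the $i$th cell, $-\partial_tn_\ell$ equals $\rho_i$ times the linear interpolant of $\dot x_i$ and $\dot x_{i+1}$. Hence the $n_\ell$ are uniformly Lipschitz, and $\int_0^T\norm{\partial_tn_\ell+f(\rho_\ell)}_1dt\le C\Omega_1\to0$. Take a locally uniformly convergent subsequence. For fixed $\eps$, the moving averages $(n_\ell(t,x+\eps)-n_\ell(t,x))/\eps$ converge uniformly for $t\le T$. They are within $\omega(\rho_\ell(t),\eps)$ of $\rho_\ell(t)$ in $L^1$, so Lemma~\ref{lem:tame} and \eqref{eq:Eomega} give the strong convergence.
\end{proof}

\section{The limit}\label{sec:limit}

\subsection{The limit problem}
Let $n$ be a Lipschitz function satisfying \eqref{eq:class}, so that $n_x$ is a weak solution of \eqref{eq:LWR}. Write
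\[
\{x:n(t,x)=z\}=[\alpha(t,z),\beta(t,z)],\qquad D(t,z)=\beta_0(z)+t-\beta(t,z).
\]
Thus $D$ is the distance lost by the vehicle at $\beta$, compared with free driving. Since $-n_x\le n_t\le0$, we have $n(t,x)\ge n_0(x-t)$, and $\alpha$, $\beta$ and $D$ are non-decreasing and $1$-Lipschitz in $t$.

Sub- and supersolutions are meant in the viscosity sense \cite{CL}: $n$ is a subsolution at a point if $\phi_t+f(\phi_x)\le0$ there for every $C^1$ function $\phi$ touching $n$ from above. For a supersolution, $\phi$ touches from below and the inequality is reversed.

\begin{definition}\label{def:sol}
Let $0<\theta\le1$. A Lipschitz function $n$ satisfying \eqref{eq:class} is a \emph{$\theta$-solution} if
\begin{equation}\label{eq:gap}
\beta(t,z)-\alpha(t,z)=\big(g(z)-\theta D(t,z)\big)^+\quad\text{for all $t\ge0$ and $z\in\R$},
\end{equation}
and if, for $t>0$, it is a supersolution at every point and a subsolution at every point outside the set of \emph{fronts}
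\[
\cF=\{(t,\alpha(t,z)):\ g(z)>0,\ \theta D(t,z)\le g(z)\}.
\]
\end{definition}

Condition \eqref{eq:gap} is the integrated form of \eqref{eq:law}. It can be written as
\begin{equation}\label{eq:gap2}
\alpha=\min\{\beta,\ \alpha_0+\theta t+(1-\theta)(\beta-\beta_0)\}.
\end{equation}
On a front $\alpha=\alpha_0+t-(1-\theta)D$. Consequently, for $\delta>0$,
\begin{equation}\label{eq:big}
(t,x)\in\cF\ \text{ and }\ z=n(t,x)>n_0(x-t+\delta)\quad\Longrightarrow\quad g(z)>\theta\delta .
\end{equation}
Indeed, $\alpha_0(z)>x-t+\delta$, so $D(t,z)>\delta$. Only finitely many labels per period have $g(z)>\theta\delta$.

We use the classical fact that, for Lipschitz $f$ and Lipschitz initial values, the $x$-derivative of the unique viscosity solution of $n_t+f(n_x)=0$ is the entropy solution of the conservation law; see \cite{KR}. (By the stability of both notions it is enough to know this for smooth flux and data, where it follows by vanishing viscosity.) We also need the following standard tools.

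\begin{lemma}\label{lem:tools}
Let $n$ be Lipschitz and satisfy \eqref{eq:class}, and let $\mathcal O\subset\{t>0\}$ be open.
\begin{enumerate}
\item[(a)] If $t>0$ and $n(t,x)=n_0(x-t)$, then $n$ is a subsolution at $(t,x)$.
\item[(b)] If $n$ is a supersolution in $\mathcal O$, then so is $\Phi(n)$ for every non-decreasing $1$-Lipschitz function $\Phi$.
\item[(c)] If $n_x$ is continuous in time with values in $L^1$ and satisfies the entropy inequalities in $\mathcal O$, then $n$ is a sub- and supersolution in $\mathcal O$.
\item[(d)] Let $u$ and $U$ be Lipschitz on a trapezoid
\[
\mathcal T=\{t_0\le t\le t_1,\ \abs{x-a}\le h-\Lambda(t-t_0)\},
\]
with $u\le U$ at $t=t_0$. Suppose that, in the interior, $U$ is a supersolution and $u$ is a subsolution wherever $u>U$. Then $u\le U$ in $\mathcal T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $n$ is monotone, hence constant, on the segment from $(0,x-t)$ to $(t,x)$. If $\phi$ touches from above, then $\phi_t+\phi_x\le0$. Moreover $\phi_x\in[0,1]$, so $f(\phi_x)\le\phi_x$.

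(b) Supersolutions are stable under locally uniform limits, so let $\Phi$ be smooth with $0<\Phi'\le1$. If $\Phi(\phi)$ touches $\Phi(n)$ from below, then $\phi$ touches $n$ from below, and
\[
\Phi(\phi)_t+f(\Phi(\phi)_x)=\Phi'\,\big(\phi_t+\phi_xv(\Phi'\phi_x)\big)\ge\Phi'\,\big(\phi_t+f(\phi_x)\big)\ge0 .
\]

(c) Each point of $\mathcal O$ is interior to a trapezoid $\mathcal T\subset\mathcal O$. By Kru\v zkov's local uniqueness theorem \cite{Kr}, $n_x$ coincides in $\mathcal T$ with the entropy solution starting from $n_x(t_0)$. So $n$ and the viscosity solution starting from $n(t_0)$ have the same gradient almost everywhere in $\mathcal T$, and the same values on its base.

(d) The function
\[
\chi=\frac1{t_1-t}+\sum_\pm\frac1{h-\Lambda(t-t_0)\pm(x-a)}
\]
satisfies $\chi_t>\Lambda\abs{\chi_x}$. If the claim fails, $u-U-\eps\chi$ has a positive interior maximum for small $\eps>0$. Near this point $u$ is a subsolution and $U+\eps\chi$ is a strict supersolution. Doubling the variables as in \cite{CL} gives a contradiction.
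\end{proof}

\begin{lemma}\label{lem:unique}
For each initial datum there is at most one $\theta$-solution.
\end{lemma}

\begin{proof}
Let $n$ and $\tilde n$ be $\theta$-solutions, and let $n^\delta(t,x)=n(t,x+\delta)$ with $\delta>0$. By symmetry it suffices to show that $\tilde n\le n^\delta$. Choose $h>0$ such that distinct points of $S=\{z:g(z)>\theta\delta\}$ are more than $h$ apart, and put $\tau=h/(1+\Lambda)$. Since $n^\delta\ge n_0(x-t+\delta)$, \eqref{eq:big} shows that
\begin{equation}\label{eq:subs}
\text{$\tilde n$ is a subsolution wherever $\tilde n>n^\delta$, except at $(t,\tilde\alpha(t,z))$, $z\in S$.}
\end{equation}
The inequality $\tilde n\le n^\delta$ holds at $t=0$. We assume it at $t_0$ and prove it up to $t_1=t_0+\tau$.

Let $z\in S$ and $a=\beta(t_0,z)-\delta$. In the trapezoid $\mathcal T$ of Lemma~\ref{lem:tools}(d),
\[
\tilde n\le\tilde n(t_0,a+h)\le n^\delta(t_0,a+h)\le z+h .
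\]
By Lemma~\ref{lem:tools}(b), $U=\max\{n^\delta,z\}$ is a supersolution. Where $\tilde n>U$ we have $\tilde n\in(z,z+h]$, so $\tilde n\notin S$, and $\tilde n$ is a subsolution by \eqref{eq:subs}. Hence $\tilde n\le U$ in $\mathcal T$.

For $t\in[t_0,t_1]$ the point $(t,\beta(t,z)-\delta)$ lies in $\mathcal T$, and $U=z$ there. Thus $\tilde\beta(t,z)\ge\beta(t,z)-\delta$. The right-hand side of \eqref{eq:gap2} is non-decreasing and $1$-Lipschitz in $\beta$, so $\tilde\alpha(t,z)\ge\alpha(t,z)-\delta$. This means that $n^\delta\ge z=\tilde n$ at $(t,\tilde\alpha(t,z))$.

The exception in \eqref{eq:subs} therefore does not occur for $t_0\le t\le t_1$. Lemma~\ref{lem:tools}(d), applied to arbitrary trapezoids, gives $\tilde n\le n^\delta$ for these times.
\end{proof}

\subsection{Fixed coefficients}

\begin{theorem}\label{thm:fixed}
Let the coefficients be fixed, with $\kappa>0$ or, more generally, with \eqref{eq:gcd}, and define $\theta$ by \eqref{eq:theta}. Let $\rho_0$ be any $P$-periodic measurable function with $0\le\rho_0\le1$ and positive mass, and let $x_i$ solve \eqref{eq:main} and \eqref{eq:init}. Then there is a unique $\theta$-solution $n$, and for every $T>0$,
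\[
\rho_\ell\to n_x\quad\text{in }C([0,T];L^1([0,P]))\text{ as }\ell\to0 .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:unique} it suffices to show that every limit $n$ in Corollary~\ref{cor:compact} is a $\theta$-solution.

\emph{Step 1: the condition \eqref{eq:gap}.} Fix $z$, $t\le T$ and $0<\eps<1$, and put $p=\lfloor z/\ell\rfloor$ and $I=\lceil\eps/\ell\rceil$. By \eqref{eq:many} with $K=\eps^{-1/2}$,
\[
\limsup_{\ell\to0}\big(x_{p+1+I}(t)-x_{p+1}(t)\big)\le\mu\big((z,z+2\eps)\big)+C\sqrt\eps ,
\]
and the right-hand side tends to zero with $\eps$. The uniform convergence of $n_\ell$ gives
\[
\limsup x_{p+1}(t)\le\beta(t,z)\le\liminf x_{p+1+I}(t).
\]
Hence $x_{p+j}(t)\to\beta(t,z)$ for each fixed $j\ge1$. In the same way, $x_{p+j}(t)\to\alpha(t,z)$ for each fixed $j\le0$. In particular $\beta-\alpha=\lim d_p$, and this is non-increasing in $t$ by \eqref{eq:one}.

By Lemma~\ref{lem:fact}(c),
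\[
\int_0^tV_p\,ds=\sum_j\gamma_j\big(x_{p+j}(t)-x_{p+j}(0)\big).
\]
If $\beta(t,z)>\alpha(t,z)$, then $V_p\to1$ on $[0,t]$. The velocities are bounded, so dominated convergence yields
\[
t=\frac1\theta(\alpha-\alpha_0)+\Big(1-\frac1\theta\Big)(\beta-\beta_0),
\]
that is, $\beta-\alpha=g-\theta D$. By continuity this persists at the first time when $\beta=\alpha$. Afterwards $\beta-\alpha$ remains zero and $D$ is non-decreasing. This proves \eqref{eq:gap}.

\emph{Step 2: regular points.} Call $(t,x)$ regular if $\alpha(t,z)=\beta(t,z)$ for $z=n(t,x)$. Let $\mathcal O\subset\{t>0\}$ be an open set of regular points. The cells that meet a given compact subset of $\mathcal O$ have lengths tending uniformly to zero, for otherwise some $n(t,\cdot)$ would be constant on an interval through a point of that subset. By Lemma~\ref{lem:entropy} and \eqref{eq:small}, $n_x$ satisfies the entropy inequalities in $\mathcal O$. By Lemma~\ref{lem:tools}(c), $n$ is a sub- and supersolution in $\mathcal O$.

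\emph{Step 3: $n$ is a subsolution outside $\cF$.} Let $(t,x)\notin\cF$, $t>0$, and $z=n(t,x)$. If the point is not regular, then $x>\alpha(t,z)$. As $\alpha(\cdot,z)$ is continuous, $n$ has a local minimum at $(t,x)$. A function touching from above then has zero gradient, and $f(0)=0$.

Now let $(t,x)$ be regular. By Lemma~\ref{lem:tools}(a) we may assume that $z>n_0(x-t+\delta)$ for some $\delta>0$. By Step 2 it is enough to show that all nearby points are regular. If not, there are $(t_k,z_k)\to(t,z)$ with $\alpha(t_k,z_k)<\beta(t_k,z_k)$. The points $(t_k,\alpha(t_k,z_k))$ belong to $\cF$, and they tend to $(t,x)$ because this point is regular. By \eqref{eq:big}, $g(z_k)>\theta\delta$ for large $k$, and so eventually $z_k=z$. Then $g(z)>\theta D(t_k,z)$, and letting $k\to\infty$ we get $(t,x)\in\cF$, a contradiction.

\emph{Step 4: $n$ is a supersolution.} Assume first that $\mu$ is simple, with set of atoms $F$. By \eqref{eq:gap} and Step 2, $n$ is a supersolution in the open set $\{n\notin F\}$. Let $\Phi$ be non-decreasing, $1$-Lipschitz, and constant near each point of $F$. By Lemma~\ref{lem:tools}(b), $\Phi(n)$ is a supersolution in $\{n\notin F\}$, and it is constant near every other point. Letting $\Phi$ tend to the identity, we see that $n$ is a supersolution everywhere.

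In general, take a simple $\mu'$ with $\abs{\mu-\mu'}([0,m))\le\eps$. Let $x_i'$ be the corresponding solution, translated so that $x_0'(0)=x_0(0)$. The contraction gives $\sum_i\abs{d_i-d_i'}\le\eps$ and
\[
\Big|\frac d{dt}\,\ell\sum_{i=0}^{M-1}(x_i-x_i')\Big|=\Big|\ell\sum_i(V_i-V_i')\Big|\le\lambda\eps .
\]
Therefore $\abs{x_i-x_i'}\le C\eps(1+\abs i\ell)$ on $[0,T]$. Along a further subsequence $n_\ell'$ converges to a supersolution. Since $n_\ell$ and $n_\ell'$ are $1$-Lipschitz in $x$, this supersolution is within $O(\eps)$ of $n$ on compact sets. Thus $n$ is a locally uniform limit of supersolutions.
\end{proof}

\begin{corollary}\label{cor:iff}
The limit in Theorem~\ref{thm:fixed} is the entropy solution of \eqref{eq:LWR} on $[0,T]$ if and only if $c_0=1$, or $D(T,z)=0$ for every $z$ with $g(z)>0$. If $v(\rho)<1$ for $\rho>0$, it is the entropy solution for all times if and only if $c_0=1$, or there is no interval on which $\rho_0=0$ almost everywhere.
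\end{corollary}

\begin{proof}
Under either of the first two conditions, the fronts satisfy $\alpha=\alpha_0+t$ for $t\le T$. By Lemma~\ref{lem:tools}(a), $n$ is then the viscosity solution. In particular, the viscosity solution is the $1$-solution.

Conversely, let $\theta<1$ and suppose that $\rho=n_x$ is the entropy solution on $[0,T]$. Since $\rho$ determines $n$ through \eqref{eq:class}, we get $(g-\theta D)^+=(g-D)^+$ on $[0,T]$. As $D$ is continuous in $t$ and starts at zero, it must vanish whenever $g>0$.

Finally, if $v<1$ on $(0,1]$, then
\[
\frac d{dt}\int_0^Pn(t,x+t)\,dx=\int_0^P\rho\,(1-v(\rho))\,dx\ge\frac m2\Big(1-v\Big(\frac m{2P}\Big)\Big)>0 .
\]
Hence $n(t,\beta_0(z)+t)\to\infty$, and for every $z$ we have $D(t,z)>0$ when $t$ is large.
\end{proof}

\begin{remark}\label{rem:ex}
Let $v=1-\rho$, $P=2$, and let $\rho_0$ be the indicator function of $[0,1]+2\Z$. For $0<t<1$ the limit is
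\[
\rho(t,x)=\max\Big\{1-\theta,\ \min\Big\{1,\frac12-\frac{x-1}{2t}\Big\}\Big\}\quad\text{for }0<x<1+\theta t,
\]
and $\rho=0$ in the rest of the period. If $\theta<1$, the jump from $1-\theta$ down to $0$ violates the entropy condition. For instance, $c_0=c_1=1/2$ and $\kappa=3/4$ give $r=1/2$ and $\theta=7/8$.

It matters that the empty stretches contain no vehicles. For any placement with $d_i(0)\ge\ell$, \eqref{eq:initconv} and $\max_id_i(0)\to0$, the limit is the entropy solution, by Corollary~\ref{cor:kuz} and \eqref{eq:small}.
\end{remark}

\begin{remark}\label{rem:gcd}
Take $v$ and $\rho_0$ as in Remark~\ref{rem:ex}, with $\kappa=0$, $c_0=c_1=1/2$ and $M$ even. Then \eqref{eq:gcd} fails, and $\dot d_i=(V_{i+2}-V_i)/2$. The odd densities remain equal to one. The numbers $2d_{2i}$ solve the classical FtL model with vehicle length $2\ell$, whose limit contains a rarefaction wave. So for small fixed $t>0$ a fixed proportion of the even densities lies in $[1/3,2/3]$. Since $\cE_H(d)\ge\frac\ell2(\sum_i\abs{\Dlp\rho_i}-H)$, no subsequence of $\rho_\ell(t)$ converges strongly.
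\end{remark}

\subsection{Varying coefficients}

\begin{theorem}\label{thm:var}
Let $N$, $c_j$ and $\kappa\ge0$ depend on $M$ in any way; \eqref{eq:gcd} is not assumed. Consider the statement that $\rho_\ell$ converges to the entropy solution of \eqref{eq:LWR} in $C([0,T];L^1([0,P]))$ for every $T$.
\begin{enumerate}
\item[(a)] It holds for every initial datum with $\rho_0>0$ almost everywhere if and only if \eqref{eq:C1} holds.
\item[(b)] It holds for every initial datum if and only if \eqref{eq:C2} holds, or, equivalently, $\kappa/M\to0$ and $\theta\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fact}(a), $1+\kappa\le R\le(1+\kappa)/b_0$. Lemma~\ref{lem:fact}(b) then shows that the sum in \eqref{eq:C2} tends to zero if and only if $b_0\to1$, and that this is equivalent to $\theta\to1$.

Clearly \eqref{eq:C2} implies \eqref{eq:C1}. Furthermore, \eqref{eq:C1} implies $\ell R\to0$. For if $R\ge\delta M$ along a subsequence, then $b_0\to1$ by Lemma~\ref{lem:fact}(b), and $\kappa=(R-1)b_0$ is not $o(M)$.

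\emph{Sufficiency.} By Corollary~\ref{cor:kuz} and \eqref{eq:initconv}, we must show that $\sigma_\ell$ and $\int_0^T\norm{e_\ell}_1dt$ tend to zero.

In case (a), $\mu=y_0\,dz$ with $y_0\in L^1([0,m])$, and the $y_i(0)$ are the cell averages of $y_0$. The contraction gives $\Omega_j\le\lambda T\omega(y_0,j\ell)$. Hence $\sigma_\ell\to0$, by \eqref{eq:C1} and $\ell R\to0$. Using $d_i\le K\ell+(d_i-K\ell)^+$, the contraction, and $b_j\le c_j$ for $j\ge1$, we find
\[
\int_0^T\norm{e_\ell}_1dt\le K\sum_jc_j\Omega_j+T\int_0^m(y_0-K)^+dz .
\]
Let first $\ell\to0$ and then $K\to\infty$.

In case (b), $e_\ell\le1-b_0\to0$. Since $1-b_0\ge(1-c_0)/R$,
\[
w_1\ge1-2(1-c_0)+(R-1)b_0\ge(3b_0-2)R .
\]
For large $M$, \eqref{eq:Omega} therefore gives $\Omega_j\le C\min\{1,(j/R)\sqrt{\ell R}\}$. By Lemma~\ref{lem:fact}(b), $\sigma_\ell\le C(\sqrt{\ell R}+1-b_0)\to0$.

\emph{Necessity in \textup{(a)}.} Whenever $\rho_\ell$ converges to the entropy solution $\rho$, the functions $n_\ell$ converge uniformly for $t\le T$ to the viscosity solution $n$. Indeed, the $x$-derivatives converge in $L^1$, and
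\[
\frac d{dt}\int_0^Pn_\ell\,dx=-\ell\sum_i\dot x_i=-\int_0^Pf(\rho_\ell)\,dx .
\]
Take $m=1$, and let $y_0=1$ on $[0,1/2)$ and $y_0=K$ on $[1/2,1)$, where $V(K)>0$. Put $\chi(z)=\exp(-2\pi\sqrt{-1}\,z)$ and $\zeta=\chi(-\ell)$. By \eqref{eq:d},
\[
\frac d{dt}\sum_id_i\chi(i\ell)=s_M\,\ell\sum_iV_i\chi(i\ell),
\]
where
\[
s_M=M\sum_jw_j(\zeta^j-1)=M(\zeta-1)\big(c(\zeta)+\kappa(1-\zeta^{-1})\big).
\]
The two sums over $i$ converge, uniformly in $t\le T$, to $Y=\int_0^P\chi(n)\,dx$ and $Z=\int_0^Pf(\rho)\chi(n)\,dx$, the latter after multiplication by $\ell$. By \eqref{eq:class}, $\dot Y=2\pi\sqrt{-1}\,Z$. Since $Z$ is continuous and $Z(0)=\int_0^1V(y_0)\chi\,dz\ne0$, we conclude that $s_M\to2\pi\sqrt{-1}$.

Now $M\kappa(1-\cos(2\pi/M))\le-\operatorname{Re}s_M$, so $\kappa/M\to0$. Hence $c(\zeta)\to1$. For $0<\delta<1/4$, the total weight $\sum c_j$ of the indices with $\dist(j/M,\Z)\ge\delta$ thus tends to zero. For large $M$, any other $j\ge\delta M$ is moved into this set by subtracting $\lfloor M/2\rfloor$, which does not decrease $c_j$. So $\sum_{j\ge\delta M}c_j\to0$, and \eqref{eq:C1} follows.

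\emph{Necessity in \textup{(b)}.} We already know \eqref{eq:C1}, and must show that $\theta\to1$. Let $\rho_0$ be the indicator function of $[0,1]+2\Z$, so that $m=1$, $x_0(0)=-1$, and $d_i(0)=\ell$ for $1\le i<M$. Fix $t=1/(2\Lambda)$. Up to this time the entropy solution equals $\rho_0$ on $(-1/2,1/2)$. Hence $f(\rho)=0$ where $0\le n\le1/2$. Also $\beta(t,0)=0$, and so $\alpha(t,0)=t-1$, since $n$ is the $1$-solution.

For $i\ge0$ let
\[
X_i=\int_0^tV_i\,ds\in[0,t],\qquad u_i=(X_i-tr^i)^+ .
\]
Then $u_0=0$. For $1\le i<M$ we have $(LX)_i=d_i(t)-\ell\ge0$. By the choice of $r$, the operator $A$ annihilates the sequence $r^i$ at all $i\ge1$. Since $w_j\ge0$, it follows that $(Lu)_i\ge0$ for $1\le i<M$, that is, $(Au)_i$ is non-decreasing for $1\le i\le M$. With $I=\lfloor M/4\rfloor$ and $b_j\le c_{j-1}$ we obtain
\[
\sum_{j\ge1}b_ju_j\le(Au)_1\le\frac1I\sum_{i=1}^I(Au)_i\le\frac{\kappa t}I+t\sum_{j>I}c_j+\frac1I\sum_{i=1}^{2I}X_i .
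\]
The first two terms on the right tend to zero by \eqref{eq:C1}. So does the third, because $\ell\sum_{i=1}^{2I}X_i$ is at most the integral of $f(\rho_\ell)$, up to time $t$, over the set $\{0\le n_\ell\le1/2+\ell\}$. Since $E\dot x=BV$,
\[
(Ex)_0(t)-(Ex)_0(0)=\sum_jb_jX_j\le t\sum_jb_jr^j+\sum_jb_ju_j=\theta t+o(1).
\]
On the other hand, $(Ex)_0(0)\le-1$. For each $\eps>0$, the vehicles with labels below $-\eps$ give a vanishing contribution to $(Ex)_0(t)$, because $\ell R\to0$. Thus $\liminf(Ex)_0(t)\ge\alpha(t,-\eps)$, and $\alpha(t,-\eps)\to\alpha(t,0)=t-1$ as $\eps\to0$. We conclude that $t\le\theta t+o(1)$, so $\theta\to1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} F.~Ancona, M.~Bentaibi, and F.~Rossi. On the continuum limit of the Follow-the-Leader model and its stability. \emph{Discrete Contin. Dyn. Syst.} 45 (2025), 1366--1398.

\bibitem{BSTT} M.~Bertsch, F.~Smarrazzo, A.~Terracina, and A.~Tesei. A uniqueness criterion for measure-valued solutions of scalar hyperbolic conservation laws. arXiv:1803.09999.

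\bibitem{CKR} G.~M.~Coclite, K.~H.~Karlsen, and N.~H.~Risebro. A nonlocal Lagrangian traffic flow model and the zero-filter limit. arXiv:2302.03889.

\bibitem{CGM} R.~M.~Colombo, G.~Guerra, and F.~Marcellini. Existence and uniqueness of solutions through micro-macro limits in general traffic models. arXiv:2612.13121.

\bibitem{CL} M.~G.~Crandall and P.-L.~Lions. Viscosity solutions of Hamilton--Jacobi equations. \emph{Trans. Amer. Math. Soc.} 277 (1983), 1--42.

\bibitem{DF} M.~Di Francesco. The Follow-the-Leader scheme with non-monotone velocity. arXiv:2607.28195.

\bibitem{DR} M.~Di Francesco and M.~D.~Rosini. Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit. \emph{Arch. Ration. Mech. Anal.} 217 (2015), 831--871.

\bibitem{HRbook} H.~Holden and N.~H.~Risebro. \emph{Front Tracking for Hyperbolic Conservation Laws}. Second edition, Springer, 2015.

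\bibitem{HR18} H.~Holden and N.~H.~Risebro. The continuum limit of Follow-the-Leader models --- a short proof. \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 715--722.

\bibitem{HR} H.~Holden and N.~H.~Risebro. The continuum limit of non-local Follow-the-Leader models. \emph{ESAIM Math. Model. Numer. Anal.} 58 (2024), 1523--1539. arXiv:2312.00606.

\bibitem{KR} K.~H.~Karlsen and N.~H.~Risebro. A note on front tracking and the equivalence between viscosity solutions of Hamilton--Jacobi equations and entropy solutions of scalar conservation laws. \emph{Nonlinear Anal.} 50 (2002), 455--469.

\bibitem{KP} A.~Keimer and L.~Pflug. Nonlocal approximation principle for entropy solutions of scalar conservation laws. arXiv:2605.00635.

\bibitem{Kr} S.~N.~Kru\v zkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{Ku} N.~N.~Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. \emph{USSR Comput. Math. Math. Phys.} 16 (1976), 105--119.

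\bibitem{LW} M.~J.~Lighthill and G.~B.~Whitham. On kinematic waves. II. A theory of traffic flow on long crowded roads. \emph{Proc. Roy. Soc. London Ser. A} 229 (1955), 317--345.

\bibitem{Or} M.~C.~{\O}rke. Convergence rate for a semidiscrete approximation of scalar conservation laws. arXiv:2504.10951.

\bibitem{Ri} P.~I.~Richards. Shock waves on the highway. \emph{Operations Res.} 4 (1956), 42--51.

\end{thebibliography}
\end{document}
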